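\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NO}{\mathcal{NO}}
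\newcommand{\one}{\mathbf{1}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dfc}{\operatorname{def}}

\begin{document}

\title[AF embeddings in higher rank]{AF embeddings for higher rank product systems and their application to graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a twisted C*-algebra of a finitely aligned higher rank graph embeds in an AF algebra if and only if it is quasidiagonal, if and only if it is stably finite.
This answers the Blackadar--Kirchberg questions for this class, and removes the cofinality hypothesis from the matrix criterion of Clark, an Huef and Sims.
No trace is assumed to exist.

For proper product systems over $\mathbb{Z}_+^N$ with coefficients in a direct sum of matrix algebras, we characterize these properties by the signs of alternating sums of incidence matrices.
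We also extend Brown's embedding theorem to actions of $\mathbb{Z}^N$ on AF algebras that preserve a dense locally finite-dimensional subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rank one origins}

A C*-algebra that embeds in an AF algebra is quasidiagonal, and a quasidiagonal C*-algebra is stably finite.
Blackadar and Kirchberg \cite{BK97} asked whether both implications can be reversed for separable nuclear C*-algebras.
Much of the evidence comes from dynamics in one variable.
Pimsner and Voiculescu \cite{PV80} embedded the irrational rotation algebras in AF algebras, and Pimsner \cite{Pim83} settled the problem for a homeomorphism of a compact metric space.
Building on work of Voiculescu \cite{Voi86}, Brown \cite{Bro98} settled it for an automorphism of an AF algebra.
Schafhauser did the same for directed graphs \cite{Sch15a} and for C*-correspondences over AF algebras \cite{Sch15b}.
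In each case there is one generator to approximate, and an order condition decides whether this can be done.

\subsection{The higher rank obstacle}

With $N$ generators the approximants must also commute, and the general results have relied on traces.
Lin \cite{Lin08} treated $\bZ^N$-actions on AH algebras with a faithful invariant tracial state.
A separable nuclear C*-algebra that satisfies the UCT and has a faithful tracial state is quasidiagonal by Tikuisis--White--Winter \cite{TWW17}, and is AF-embeddable by Schafhauser \cite{Sch20}.

The higher rank graphs of Kumjian--Pask \cite{KP00} are a natural test for what happens without a trace.
Let $\La$ be a row-finite $N$-graph with no sources and with coordinate matrices $M_1, \dots, M_N$.
Clark, an Huef and Sims \cite{CHS16} considered the condition
\begin{equation}\label{eq:M}
\Big( \sum_{i=1}^N \operatorname{im}(1 - M_i^t) \Big) \cap \bZ_+\La^0 = \{0\},
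\end{equation}
which is necessary for $\ca(\La)$ to be stably finite.
For \emph{cofinal} $\La$ they showed that it is equivalent to quasidiagonality and to the existence of a faithful graph trace, and for $N=2$ also to AF-embeddability.
Pask--Sierakowski--Sims \cite{PSS19} extended the first two equivalences to twisted algebras, and \cite{Sch20} supplies AF embeddings for cofinal graphs of any rank.

Without cofinality there are results for finite graphs \cite{PSS21}, and sufficient conditions for stable finiteness of extensions of $2$-graph algebras \cite{HNS23}.
To our knowledge it has remained open even whether \eqref{eq:M} implies stable finiteness.
The difficulty is that a graph satisfying \eqref{eq:M} may have no faithful graph trace, and its algebra may have quotients that are not stably finite (Example \ref{E:main}).

\subsection{Main goal}

We address the following problem in full.

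\begin{quote}
{\bf Task.} \emph{Embed every stably finite higher rank graph algebra in an AF algebra, and read stable finiteness off the coordinate matrices.}
\end{quote}

Our criterion for proper product systems uses an idea of Dor-On and Kakariadis \cite{DK21}.
They reduce the covariance relations of a product system over $\bZ_+^N$ to the unit cube.
There is one relation for each $F \subseteq \{1, \dots, N\}$, it is an alternating sum, and it is imposed on an ideal $\cI_F$ of the coefficient algebra.
The ideals $\cI_F$ tell us which alternating sums must vanish in $K_0$ and which must be positive, and this gives the criterion.
The embedding itself is built by filling one face of the unit cube for each $F$, where the obstruction is an alternating sum over the facets.

\subsection{Structure of the paper}

Section \ref{S:pre} fixes terminology.
Sections \ref{S:cube} and \ref{S:emb} prove the embedding theorem for regular systems.
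Sections \ref{S:proper}--\ref{S:hrg} apply it to proper product systems, to C*-dynamical systems and to higher rank graphs.
Section \ref{S:que} lists some questions.

\subsection{The embedding theorem}

Let $X$ be a proper product system over a direct sum of matrix algebras indexed by a countable set $V$.
Let $M_1, \dots, M_N$ be its incidence matrices, and let $V_F \subseteq V$ index the summands of $\cI_F$.

\medskip
\noindent{\bf Theorem \ref{T:proper}.}
\emph{The Cuntz--Nica--Pimsner algebra $\NO(X)$ is AF-embeddable if and only if it is quasidiagonal, if and only if it is stably finite.
This happens exactly when there is a function $g$ from $V$ to a totally ordered real vector space such that, for every $F$, the function $\prod_{i \in F}(1 - M_i) g$ vanishes on $V_F$ and is strictly positive off $V_F$.}
\medskip

The function $g$ replaces a trace, and its values are allowed to be infinitesimal relative to one another.
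For regular $X$ the proof has four steps.
\begin{enumerate}
\item[(i)] Realize $g$ by projections with coefficients in an AF algebra.
\item[(ii)] Extend them over the unit cube, so that opposite facets differ by $L$ steps of the dynamics and the Lipschitz constant is independent of $L$.
\item[(iii)] Sample on a grid of mesh $1/L$ to obtain a projection that commutes with the generators up to $O(1/L)$.
\item[(iv)] Intertwine the projections for $L$ and $2L$, and pass to the limit.
\end{enumerate}
The main point is step (ii).
We fill each face of positive even dimension so that its Chern integral is exactly zero, and this removes the obstruction in the next dimension.
It can be arranged at a bounded cost because the dimension group is allowed to grow inside a real vector space.

\subsection{Connections with earlier methods}

Spreading a defect along a tower is Berg's technique \cite{Ber74}, as used in \cite{PV80, Pim83, Voi86, Bro98}.
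Its form in step (iii) is modelled on the almost flat bundles of Connes--Gromov--Moscovici \cite{CGM90}.
Total orders on $K_0$ were used for AF embeddings by Spielberg \cite{Spi88}.
Extracting uniform bounds from the K-theory of a product of C*-algebras is familiar from classification theory, see for example \cite{DE02}.
The tails in Section \ref{S:proper} follow Farthing \cite{Far08} and Davidson--Fuller--Kakariadis \cite{DFK17}.

\subsection{Applications to higher rank graphs}

In Theorem \ref{T:action} we extend Brown's criterion to $\bZ^N$-actions that preserve a dense ultramatricial subalgebra.
This lets us drop row-finiteness.

\medskip
\noindent{\bf Theorem \ref{T:graph}.}
\emph{Let $\La$ be a finitely aligned $N$-graph and let $c$ be a $\bT$-valued $2$-cocycle on $\La$.
Then $\ca(\La,c)$ is AF-embeddable if and only if it is quasidiagonal, if and only if it is stably finite.}
\medskip

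For row-finite graphs these properties depend neither on the cocycle nor on the factorization rules.
If in addition there are no sources, then they are equivalent to \eqref{eq:M} (Corollary \ref{C:rowfinite}).

\section{Preliminaries}\label{S:pre}

\subsection{Notation}

Put $[N] = \{1, \dots, N\}$ and let $e_1, \dots, e_N$ be the standard basis of $\bZ^N$.
For $F \subseteq [N]$ put $\one_F = \sum_{i \in F} e_i$, and put $\one = \one_{[N]}$.
We write $n \perp F$ if $\supp n \cap F = \emptyset$, and $|n| = \sum_i n_i$.
The symbols $\bM_d$, $\cK$ and $E_{x,y}$ denote the $d \times d$ matrices, the compact operators and matrix units.
A product of subspaces of a C*-algebra means the closed linear span of the products.

A $*$-algebra is \emph{ultramatricial} if it is the union of an increasing sequence of finite-dimensional C*-algebras.
A C*-algebra is \emph{discrete} if it is a countable $c_0$-direct sum $\bigoplus_{v \in V} \bM_{d_v}$.
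In that case $z_v$ denotes the unit of the $v$-th summand and $s_v$ denotes a fixed minimal projection in it.

\subsection{Finiteness}

A C*-algebra $D$ is \emph{stably finite} if no projection of $D \otimes \cK$ is equivalent to a proper subprojection of itself.
Suppose that $D$ is stably finite and has an approximate unit of projections.
Then a non-zero projection $p$ has non-zero class in $K_0(D)$, since $[p] = 0$ would give $p \oplus r \sim r$ for some projection $r$.
The following lemma therefore applies to the set of classes of non-zero projections.

\begin{lemma}\label{L:order}
Let $K$ be an abelian group, and let $C \subseteq K \setminus \{0\}$ be closed under addition.
Then there is a homomorphism from $K$ to a totally ordered real vector space that is strictly positive on $C$.
\end{lemma}

\begin{proof}
Suppose that a non-empty sum $\sum t_k c_k$ is zero in $K \otimes \bR$, with $c_k \in C$ and $t_k > 0$.
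This is a rational linear system in the $t_k$, so we may take the $t_k$ to be positive integers.
Then $\sum t_k c_k$ is a torsion element of $K$ that lies in $C$, which forces $0 \in C$.

Hence $C$ generates a convex cone in $K \otimes \bR$ that misses $0$.
Let $P$ be a maximal convex cone that contains it and misses $0$.
If $x \neq 0$ and $-x \notin P$, then the cone generated by $P$ and $x$ misses $0$, and so $x \in P$.
Thus $P$ is the set of strictly positive elements of a total order.
\end{proof}

\subsection{Regular presentations}

It is convenient to realize regular product systems inside the C*-algebras they generate.

\begin{definition}\label{D:reg}
Let $\gamma$ be a continuous action of $\bT^N$ on a C*-algebra $D$.
A \emph{regular presentation} of $D$ consists of a discrete C*-subalgebra $A$ of the fixed point algebra, and closed subspaces $X_i$ of the spectral subspaces of degree $e_i$, which together generate $D$ and satisfy
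\[
AX_i = X_i = X_iA, \qquad X_i^*X_i \subseteq A \subseteq X_iX_i^*, \qquad X_iX_j = X_jX_i .
\]
For $n \in \bZ_+^N$ we put $X_n = X_1^{n_1} \cdots X_N^{n_N}$, with the convention that zeroth powers equal $A$.
\end{definition}

The next lemma is the regular case of the Gauge Invariant Uniqueness Theorem \cite[Theorem 4.2]{DK21}.
We include the short argument.

\begin{lemma}\label{L:GIUT}
A $\bT^N$-equivariant $*$-homomorphism on $D$ is injective if it is injective on $A$.
\end{lemma}

\begin{proof}
We have $X_j \subseteq X_jX_iX_i^* = X_iX_jX_i^*$, and so $X_i^*X_j \subseteq X_jX_i^*$.
Hence the spaces $X_nX_m^*$ span a dense subspace of $D$, and $D^\gamma$ is the closure of the increasing union of the C*-algebras $X_nX_n^*$.
The homomorphism is isometric on $X_n$, because $X_n^*X_n \subseteq A$.
If it kills $k \in X_nX_n^*$ then $kX_n = 0$, and so $k = 0$.
Thus it is injective on $D^\gamma$, and averaging over $\bT^N$ finishes the proof.
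\end{proof}

Each $s_vX_is_w$ is a Hilbert space with inner product $\xi^*\eta \in \bC s_w$.
Since $s_v \in X_iX_i^*$, the identity of the Hilbert $A$-module $s_vX_i$ is compact.
Hence $\bigoplus_w s_vX_is_w$ is finite-dimensional, and
\begin{equation}\label{eq:CK}
s_v = \sum_{w \in V} \sum_{\xi} \xi\xi^*,
\end{equation}
where $\xi$ runs through an orthonormal basis of $s_vX_is_w$.
The \emph{incidence matrices} are given by $M_i(v,w) = \dim s_vX_is_w$.
They have finitely many non-zero entries in each row, so they act on functions from $V$ to any abelian group.

Represent $D$ faithfully and non-degenerately on a separable Hilbert space $H$, and put $H_v = s_vH$.
Then $H = \bigoplus_v \bC^{d_v} \otimes H_v$ and $A' = \prod_v B(H_v)$.
As in \cite{MS02}, we define $*$-endomorphisms $\Phi_i$ of $A'$ by
\begin{equation}\label{eq:Phi}
\Phi_i(a)_v = \sum_{w \in V} \sum_{\xi} \xi a_w \xi^* .
\end{equation}
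They are characterized by the relation $\Phi_i(a)\xi = \xi a$ for $\xi \in X_i$.
Both $\Phi_i\Phi_j(a)$ and $\Phi_j\Phi_i(a)$ send $\zeta h$ to $\zeta a h$ for $\zeta \in X_iX_j$ and $h \in H$, so the $\Phi_i$ commute.
We write $\Phi_n$ and $M_n$ for the corresponding products when $n \in \bZ_+^N$.

\subsection{Coefficient algebras}\label{Ss:coef}

Fix a totally ordered real vector space $\bG$.
A countable non-zero $\bQ$-subspace $G \subseteq \bG$ is a dimension group.
By \cite{EHS80, Ell76} there is an ultramatricial $*$-algebra $\cB$ with ordered group $K_0(\cB) = G$ and dimension range $G_+$.
Moreover an inclusion $G \subseteq G'$ is induced by an embedding $\cB \subseteq \cB'$.
We call the passage to $\cB'$ an \emph{enlargement}.
The union of a countable chain of enlargements is again an enlargement, so we may enlarge countably many times during a construction.

For a non-zero Hilbert space $K$, let $\cP(K)$ be the algebraic tensor product of $\cB$ with the finite rank operators on $K$.
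This is a directed union of finite-dimensional C*-algebras, again with dimension group $G$ and dimension range $G_+$.
We will use the following consequences.
\begin{itemize}
\item Projections with the same class are equivalent.
\item If $0 \leq t \leq [f]$ in $G$, then $f$ has a subprojection of class $t$.
\item Every element of $G_+$ is the class of a projection orthogonal to any given projection.
\end{itemize}
As $G$ is divisible, we can split minimal projections into $m$ equivalent pieces.
Hence the inclusion of a finite-dimensional subalgebra $\cD = \cD \otimes 1$ extends to $\cD \otimes \bM_m$ for every $m$.

Suppose that the summands of $\cD$ have minimal projections $f_k$ and unnormalized traces $\operatorname{tr}_k$.
Put
\[
\Tr(a) = \sum_k \operatorname{tr}_k(a)\, [f_k] \in \bG \otimes_\bR \bC \qquad (a \in \cD).
\]
This is unchanged by increasing $\cD$ or enlarging $\cB$.
So it defines a linear trace on $\cP(K)$, with $\Tr(f) = [f]$ for every projection $f$.

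\section{Solving extension problems on cubes}\label{S:cube}

Throughout this section $\cP = \cP(K)$ and $\square^j = [0,1]^j$.

\begin{definition}
Let $Y$ be a union of faces of a cube.
A \emph{field on $Y$ with constant $R$} is a map $p$ from $Y$ to the projections of a finite-dimensional C*-subalgebra of $\cP$ that is $R$-Lipschitz on each face in $Y$.
For an oriented face $\sigma \subseteq Y$ of even dimension $2l$ we put
\[
\ch(p;\sigma) = \frac{1}{l!} \Big( \frac{\sqrt{-1}}{2\pi} \Big)^{l} \int_\sigma \Tr\big( p \, (dp)^{2l} \big) \in \bG ,
\]
and we extend this additively to chains.
At a vertex it is the class of $p$.
\end{definition}

The integral is computed in a finite-dimensional algebra, where Lipschitz maps are differentiable almost everywhere.
We recall what Chern--Weil theory and Bott periodicity say about a Lipschitz projection-valued map $\partial\square^j \to \bM_d$, where $j \geq 2$.
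If $j$ is even, then its range bundle is stably trivial.
If $j$ is odd, then the scalar version of $\ch(\,\cdot\,;\partial\square^j)$ is an integer, and it vanishes exactly when the bundle is stably trivial.

The first lemma turns stable triviality into an estimate that does not depend on $d$.

\begin{lemma}\label{L:uniform}
For $j \geq 2$ and $R > 0$ there is $R_1 > 0$ with the following property.
Let $p \colon \partial\square^j \to \bM_d$ be projection-valued and $R$-Lipschitz on each facet, with stably trivial range bundle.
Then there are $m \geq 1$ and a map $w \colon \partial\square^j \to \bM_d \otimes \bM_m$, $R_1$-Lipschitz on each facet, such that
\[
ww^* = p \otimes 1 \quad \text{and} \quad w^*w = p(0) \otimes 1 .
\]
\end{lemma}

\begin{proof}
Otherwise, for every $r \in \bN$ there is a map $p_r$ into some $\bM_{d_r}$ that satisfies the hypotheses and for which no $m$ admits a solution with constant $r$.
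Put $S = \partial\square^j$ and $E = \prod_r \bM_{d_r}$.
Then $p = (p_r)$ is a continuous map $S \to E$.
Let $J$ be the closed ideal of $E$ generated by $f = p(0)$.
Since $S$ is connected, every $p(x)$ is equivalent to $f$.
Thus $p$ and the constant map $f$ are full projections of $C(S,J)$.

There is a decomposition $K_0(C(S,J)) \cong K_0(J) \oplus K_{j-1}(J)$, natural in $J$, whose first coordinate is evaluation at $0$.
The ideal $J$ is Morita equivalent to $fEf$, which is a product of matrix algebras.
So $K_1(J) = 0$, and the coordinate maps embed $K_0(J)$ in $\prod_r \bZ$.
Every $p_r$ is stably trivial, and therefore $[p] = [f]$ in $K_0(C(S,J))$.

We now cancel after taking multiples, by a standard argument (cf.\ \cite{Bla88}).
We have $p \oplus z \sim f \oplus z$ for some projection $z$ over $C(S,J)$.
By fullness there is $k$ such that $z$ is subequivalent to both $p^{\oplus k}$ and $f^{\oplus k}$.
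Hence $p \oplus p^{\oplus k} \sim f \oplus p^{\oplus k}$ and $p \oplus f^{\oplus k} \sim f \oplus f^{\oplus k}$.
Iterating gives
\[
p^{\oplus 2k} \sim p^{\oplus k} \oplus f^{\oplus k} \sim f^{\oplus 2k}.
\]

So for $m = 2k$ there is a continuous $w_0 \colon S \to E \otimes \bM_m$ with $w_0w_0^* = p \otimes 1$ and $w_0^*w_0 = f \otimes 1$.
Choose a Lipschitz map $w_1$ with $\|w_1 - w_0\| < 1/4$, and put $b = (p \otimes 1) w_1 (f \otimes 1)$.
Then $b^*b$ and $bb^*$ are invertible in the corners of $f \otimes 1$ and $p \otimes 1$ respectively.
Thus $w = b(b^*b)^{-1/2}$ is Lipschitz on each facet, and it has the same source and range projections as $w_0$.
For large $r$ its $r$-th coordinate contradicts the choice of $p_r$.
\end{proof}

\begin{proposition}\label{P:extend}
For $j \geq 1$ and $R > 0$ there is $R' > 0$, depending only on $j$ and $R$, with the following property.
Let $p$ be a field on $\partial\square^j$ with constant $R$.
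If $j$ is odd, assume that $\ch(p;\partial\square^j) = 0$.
Then, after an enlargement, $p$ extends to a field on $\square^j$ with constant $R'$.
If $j$ is even, the extension can be chosen with $\ch(p;\square^j) = 0$.
\end{proposition}

\begin{proof}
First we find a map $w$ from $\partial\square^j$ to a finite-dimensional subalgebra of $\cP$ such that $ww^* = p$ and $w^*w = p(0)$, with Lipschitz constant on the facets depending only on $j$ and $R$.
For $j = 1$ the hypothesis says that $[p(0)] = [p(1)]$, and there is nothing more to show.

For $j \geq 2$ let $\cD$ be a finite-dimensional subalgebra that contains the values of $p$.
If $j$ is odd, the components of $p$ in the summands of $\cD$ have Chern numbers $n_k \in \bZ$, and
\[
\sum_k n_k [f_k] = \ch(p;\partial\square^j) = 0 \quad \text{in } K_0(\cP) \subseteq \bG .
\]
Since $K_0$ commutes with directed unions, we can increase $\cD$ until all the $n_k$ are zero.
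So for either parity we may assume that every component of $p$ is stably trivial.
Apply Lemma \ref{L:uniform} to the components, with a common multiple $m$ of the resulting integers.
Embedding $\cD \otimes \bM_m$ in $\cP$ gives $w$.

Multiply $w$ on the right by a fixed partial isometry, so that $w^*w$ becomes a constant projection $f$ orthogonal to all the $p(x)$.
Then $w_\theta(x) = \cos\theta \, w(x) + \sin\theta \, f$ satisfies $w_\theta^*w_\theta = f$.
Hence the projections $w_\theta w_\theta^*$, for $\theta \in [0,\pi/2]$, form a homotopy from $p$ to the constant map $f$.
Let $\square' \subseteq \square^j$ be the concentric cube of side $1/2$.
Run the homotopy radially on $\square^j \setminus \square'$, and use the value $f$ on $\square'$.
This extends $p$ to a field whose constant $R_2$ depends only on $j$ and $R$.

Now let $j$ be even, and put $t = \ch(p;\square^j)$.
In each matrix summand, the trace of $p\,\partial_{i_1}p \cdots \partial_{i_j}p$ has modulus at most $R_2^j$ times the rank of $p$, which is the rank of $f$.
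Therefore
\[
|t| \leq c\,[f] \quad \text{in } \bG, \qquad \text{where } c = j!\,R_2^j .
\]
If $t = 0$ we are done.
Otherwise, enlarge $\cB$ so that $t \in K_0(\cB)$.

Fix a smooth Bott projection on the sphere $S^j$, with values in $\bM_k$ and of rank $r$, whose Chern integral is $1$.
Here $k$ and $r$ depend only on $j$.
Put $\mu = \lceil rc \rceil$.
Composing with fixed smooth maps of degree $\pm\mu$ gives projection-valued maps $b_\pm \colon \square' \to \bM_k$ with Chern integrals $\pm\mu$, both equal to a fixed projection $b_0$ on $\partial\square'$.
Their Lipschitz constants depend only on $j$ and $\mu$.

Since $r|t|/\mu \leq [f]$, there is a $*$-homomorphism $\vartheta \colon \bM_k \to \cP$ that sends minimal projections to projections of class $|t|/\mu$, with $\vartheta(b_0) \leq f$ and $\vartheta(1 - b_0) \perp f$.
On $\square'$ replace the constant $f$ by
\[
f - \vartheta(b_0) + \vartheta(b_\pm(x)).
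\]
This leaves the values on $\partial\square'$ unchanged, and it changes $\ch(p;\square^j)$ by $\pm|t|$.
One of the two signs gives $\ch(p;\square^j) = 0$.
\end{proof}

\section{Periodic fields and the embedding theorem}\label{S:emb}

Fix a regular presentation of $D$.
Suppose that we are given a totally ordered real vector space $\bG$ and a function
\begin{equation}\label{eq:g}
g \colon V \to \bG_{>0} \quad \text{such that} \quad M_i g = g \text{ for all } i \in [N].
\end{equation}
Choose $\cB$ as in Section \ref{Ss:coef} with $g(V) \subseteq K_0(\cB)$.
Let $\mathbf{P}$ be the $*$-algebra of bounded families $a = (a_v)$ with $a_v \in \cP(H_v)$, equipped with the supremum norm.
The sums in \eqref{eq:Phi} are finite, so the same formula defines commuting contractive $*$-endomorphisms of $\mathbf{P}$.
Each $\Phi_n(a)_v$ is a finite direct sum of copies of the $a_w$, and
\begin{equation}\label{eq:trace}
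\Tr(\Phi_n(a)_v) = \sum_w M_n(v,w) \Tr(a_w).
\end{equation}

\subsection{Periodic fields}

For $F \subseteq [N]$ let $C_F$ be the face of $[0,1]^N$ on which $x_i = 0$ for all $i \notin F$.
Every cell of the integer grid on $\bR_+^N$ equals $n + C_F$ for a unique $n \in \bZ_+^N$ and a unique $F$.

\begin{definition}
Let $L \geq 1$ be an integer.
A map $a \colon \bR_+^N \to \mathbf{P}$ is \emph{$L$-periodic} if
\[
a(x + e_i) = \Phi_{Le_i}(a(x)) \quad \text{for all } x \text{ and } i .
\]
An $L$-periodic map $p$ is an \emph{$L$-periodic field with constant $R$} if each $p_v$ is a field with constant $R$ on every cell of the grid.
We use the same terms on $\bR_+^N \times [0,1]$, with periodicity in the first variable.

For $|F|$ even put $c_F(v) = \ch(p_v;C_F)$.
We call $p$ \emph{balanced} if $c_\emptyset = g$, and $c_F = 0$ for all non-empty $F$ of even cardinality.
\end{definition}

\begin{proposition}\label{P:periodic}
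After enlarging $\cB$ as needed, the following hold.
\begin{enumerate}
\item[\textup{(i)}] For every $L$ there is a balanced $L$-periodic field, with a constant that depends only on $N$.
\item[\textup{(ii)}] Any two balanced $L$-periodic fields with constant $R$ are the ends of an $L$-periodic field on $\bR_+^N \times [0,1]$, with a constant that depends only on $N$ and $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use induction on the skeleta of the grid.
Choose projections $p_v(0)$ of class $g(v)$, and put $p(n) = \Phi_{Ln}(p(0))$ for $n \in \bZ_+^N$.

Suppose that $p$ is defined, $L$-periodic and balanced on the $(j-1)$-skeleton, with a constant $R_{j-1}$ depending only on $j$.
Let $|F| = j$.
The facets of $C_F$ are $C_{F \setminus \{i\}}$ and $e_i + C_{F \setminus \{i\}}$ for $i \in F$, and opposite facets have opposite orientations.
If $j$ is odd, then \eqref{eq:trace} gives the alternating sum
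\begin{equation}\label{eq:obstruction}
\ch(p_v;\partial C_F) = \sum_{i \in F} \pm \big( (M_i^L - 1)\, c_{F \setminus \{i\}} \big)(v).
\end{equation}
This is zero for $j = 1$ because $M_i g = g$.
It is zero for $j \geq 3$ because $c_{F \setminus \{i\}} = 0$.

So Proposition \ref{P:extend} extends every $p_v$ over $C_F$, with $c_F = 0$ when $j$ is even.
The new constant $R_j$ depends only on $j$ and $R_{j-1}$, and in particular not on $v$ or $L$.
Put $p(n + x) = \Phi_{Ln}(p(x))$ for $x \in C_F$ and $n \in \bZ_+^N$.
This agrees with the previous definition on the $(j-1)$-skeleton, and it does not increase the constant.

(ii) Place the two fields on $\bR_+^N \times \{0\}$ and $\bR_+^N \times \{1\}$.
Fill the cells $C_F \times [0,1]$ in the same way, by induction on $|F|$, and make the Chern integral zero on each of them that has even dimension.
There is an obstruction only when $|F|$ is even.
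The facets $C_F \times \{0\}$ and $C_F \times \{1\}$ then cancel, since both fields are balanced.
The remaining facets are the cells $C_{F \setminus \{i\}} \times [0,1]$ and their translates.
They contribute zero by the inductive hypothesis and \eqref{eq:trace}.
\end{proof}

\begin{lemma}\label{L:transport}
Let $h \colon \bR_+^N \times [0,1] \to \mathbf{P}$ be projection-valued, $L$-periodic and $R$-Lipschitz.
Then there is an $L$-periodic map $w \colon \bR_+^N \to \mathbf{P}$ with $w^*w = h(\cdot,0)$ and $ww^* = h(\cdot,1)$, whose Lipschitz constant depends only on $R$.
\end{lemma}

\begin{proof}
For projections $p$ and $q$ with $\|p - q\| \leq 1/2$, put
\[
u(q,p) = qp\,(1 - p + pqp)^{-1/2}.
\]
This is a partial isometry from $p$ to $q$.
The element in brackets has spectrum in $[3/4,1]$, so $u$ is Lipschitz in $(p,q)$ with a universal constant.
It also commutes with $*$-homomorphisms.
Put $m = \lceil 2R \rceil$ and $h_k(x) = h(x,k/m)$.
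Then $w = u(h_m,h_{m-1}) \cdots u(h_1,h_0)$ has the required properties.
\end{proof}

\subsection{Sampling}

Let $\Omega = \varprojlim_n (\bZ/2^n\bZ)^N$, on which $\bZ^N$ acts by translation.
The \emph{defect} of a locally constant map $b \colon \Omega \to \mathbf{P}$ is
\[
\dfc(b) = \max_{i \in [N]} \, \sup_{y \in \Omega} \| b(y + e_i) - \Phi_i(b(y)) \| .
\]
We have $\dfc(b^*) = \dfc(b)$, and $\dfc(bb') \leq \dfc(b) + \dfc(b')$ for contractions $b$ and $b'$.

Let $L$ be a power of $2$ and let $a$ be $L$-periodic.
Its \emph{$L$-sample} is
\[
\wh{a}(y) = \Phi_y\big( a(\one - y/L) \big), \qquad y \in \{0, \dots, L\}^N .
\]
If $y_i = 0$, then periodicity gives $\wh{a}(y + Le_i) = \wh{a}(y)$.
So $\wh{a}$ is a function on $(\bZ/L\bZ)^N$, and hence on $\Omega$.
Sampling preserves products and adjoints.
For $y \in \{0, \dots, L-1\}^N$ we have
\[
\wh{a}(y + e_i) - \Phi_i(\wh{a}(y)) = \Phi_{y + e_i}\big( a(\one - (y + e_i)/L) - a(\one - y/L) \big).
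\]
Therefore
\begin{equation}\label{eq:defect}
\dfc(\wh{a}) \leq R/L \quad \text{whenever $a$ is $R$-Lipschitz}.
\end{equation}

\begin{proposition}\label{P:sequence}
After an enlargement, there are a constant $C$ and locally constant maps $P_n, W_n \colon \Omega \to \mathbf{P}$ for $n \geq 0$ with the following properties.
Each $P_n$ is a projection, every component of $P_0$ is non-zero, and
\[
W_n^*W_n = P_n, \qquad W_nW_n^* = P_{n+1}, \qquad \dfc(P_n), \, \dfc(W_n) \leq C\,2^{-n}.
\]
\end{proposition}

\begin{proof}
For $L = 2^n$ let $p^{(n)}$ be a balanced $L$-periodic field with the constant $R$ of Proposition \ref{P:periodic}(i), and let $P_n$ be its $L$-sample.
The $v$-th component of $P_0$ has class $g(v) > 0$.
Consider
\[
p'(x) = p^{(n)}(x + \one) \quad \text{and} \quad p''(x) = p^{(n)}(2x).
\]

The $L$-periodic homotopy $(x,r) \mapsto p^{(n)}(x + r\one)$ joins $p^{(n)}$ to $p'$.
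Its Lipschitz constant depends only on $N$.

The map $p''$ is a $2L$-periodic field with constant $2R$.
It is balanced, because $2C_F$ is a union of translates of $C_F$ and \eqref{eq:trace} applies to each of them.
By Proposition \ref{P:periodic}(ii), it is joined to $p^{(n+1)}$ by a $2L$-periodic homotopy whose Lipschitz constant depends only on $N$.

Lemma \ref{L:transport} and \eqref{eq:defect} now give two partial isometries of defect $O(1/L)$.
The first goes from $P_n$ to the $L$-sample of $p'$.
The second goes from the $2L$-sample of $p''$ to $P_{n+1}$.
The two intermediate samples are the same function on $\Omega$.
Indeed the $2L$-sample of $p''$ is
\[
y \mapsto \Phi_y\big( p^{(n)}(2 \cdot \one - y/L) \big), \qquad y \in \{0, \dots, 2L\}^N .
\]
This function has period $L$ in each coordinate, and on $\{0, \dots, L\}^N$ it is the $L$-sample of $p'$.
Let $W_n$ be the product of the two partial isometries.
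\end{proof}

\subsection{The embedding}

\begin{theorem}\label{T:embed}
Suppose that $D$ has a regular presentation that admits a function $g$ as in \eqref{eq:g}.
Then $D$ embeds in an AF algebra.
\end{theorem}

\begin{proof}
Take $P_n$ and $W_n$ from Proposition \ref{P:sequence}.
Let $B$ be the completion of $\cB$ after all enlargements, which is an AF algebra, and put
\[
E = \cK(H) \otimes B \otimes (C(\Omega) \rtimes \bZ^N).
\]
The last factor is a tensor power of the crossed product of the dyadic odometer.
That crossed product is AF-embeddable by Pimsner's theorem \cite{Pim83}, which applies to every minimal homeomorphism of a compact metric space.
So it suffices to embed $D$ in $E$.

Let $U_m$, for $m \in \bZ^N$, be the canonical unitaries, with $U_m f U_m^* = f(\cdot - m)$ for $f \in C(\Omega)$.
The action $\gamma$ gives a $*$-homomorphism $D \to C(\bT^N,D) = D \otimes \ca(\bZ^N)$.
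From it we obtain a $*$-homomorphism $\rho$ from $D$ to the multiplier algebra of $E$, with
\[
\rho(d) = d \otimes 1 \otimes U_m \quad \text{for $d$ of degree $m$}.
\]

A locally constant map $b \colon \Omega \to \mathbf{P}$ defines the multiplier $\sum_v 1_{d_v} \otimes b_v$ of $E$, which we also call $b$.
It commutes with $\rho(A)$, and $\rho(z_v)b \in E$ for every $v$.
For $\xi \in X_i$ we have $\rho(\xi) b = \Phi_i(b(\cdot - e_i))\rho(\xi)$.
Applying this to $b$ and to $b^*$ gives
\[
\|[b,\rho(\xi)]\|, \ \|[b,\rho(\xi^*)]\| \leq \dfc(b)\,\|\xi\| .
\]
Hence, for every $d$ in the $*$-algebra generated by $A$ and the $X_i$,
\begin{equation}\label{eq:comm}
\|[P_n,\rho(d)]\| = O(2^{-n}) \quad \text{and} \quad \|[W_n,\rho(d)]\| = O(2^{-n}).
\end{equation}

Put $Y_0 = P_0$ and $Y_{n+1} = W_nY_n$, so that $Y_n^*Y_n = P_0$ and $Y_nY_n^* = P_n$.
Define completely positive contractions by $\rho_n(d) = Y_n^*\rho(d)Y_n$.
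They take values in $E$, because finite sums of the $z_v$ form an approximate unit of $D$.
We have
\[
\rho_{n+1}(d) - \rho_n(d) = Y_n^*W_n^*\,[\rho(d),W_n]\,Y_n .
\]
By \eqref{eq:comm} the $\rho_n$ converge in norm on a dense subalgebra.
So they converge pointwise on $D$ to a map $\rho_\infty \colon D \to E$.
Moreover
\[
\rho_n(d)\rho_n(d') = Y_n^*\rho(d)P_n\rho(d')Y_n ,
\]
and \eqref{eq:comm} shows that $\rho_\infty$ is a $*$-homomorphism.

The $Y_n$ are fixed by the dual action of $\bT^N$ on the last factor of $E$.
Thus $\rho_\infty$ is equivariant.
For $a \in A$ we have $\rho_\infty(a) = \rho(a)P_0$, and this is injective on $A$ since no component of $P_0$ vanishes.
By Lemma \ref{L:GIUT}, $\rho_\infty$ is injective.
\end{proof}

\section{Proper product systems}\label{S:proper}

Let $X$ be a product system over $\bZ_+^N$ of non-degenerate C*-correspondences over a discrete C*-algebra $A$.
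We assume that $X$ is \emph{proper}, meaning that the left actions $\phi_n$ are by compact operators.
They need not be injective.
As before, the incidence matrices $M_n(v,w) = \dim s_vX_ns_w$ have finitely supported rows, and we write $M_i$ and $X_i$ in degree $e_i$.

We recall what we need from \cite{DK21}.
For $F \neq \emptyset$, the ideal $\cI_F$ consists of the elements $a \in A$ such that
\[
\langle X_m, aX_m \rangle \subseteq \Big( \bigcap_{i \in F} \ker\phi_{e_i} \Big)^{\perp} \quad \text{for all } m \perp F .
\]
Put $\cI_\emptyset = 0$, and let $V_F$ index the summands of $\cI_F$.
Thus $v \in V_F$ if and only if, whenever $m \perp F$ and $M_m(v,w) \neq 0$, the $w$-th row of $M_i$ is non-zero for some $i \in F$.
In particular the sets $V_F$ are determined by the incidence matrices.

The algebra $\NO(X)$ carries a gauge action and contains $A$ and the $X_n$ \cite[Theorem 4.2]{DK21}.
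Represent it faithfully and non-degenerately on $H$, and let $r_i$ be the projection onto $X_iH$.
The $r_i$ commute with one another and with $A$.
Put $q_F = \prod_{i \in F}(1 - r_i)$, so that
\[
aq_F = \sum_{0 \leq n \leq \one_F} (-1)^{|n|} \psi_n(\phi_n(a)) \qquad (a \in A),
\]
where $\psi_n$ is the induced representation of the compact operators on $X_n$.
By the definition of $\NO(X)$ and \cite[Propositions 3.4 and 4.4]{DK21} we have
\begin{equation}\label{eq:IF}
aq_F = 0 \iff a \in \cI_F ,
\end{equation}
and, for $\xi \in X_i$,
\begin{equation}\label{eq:qF}
q_F\xi = \xi q_F \ \text{ if } i \notin F, \qquad q_F\xi = 0 \ \text{ if } i \in F .
\end{equation}
Consequently, for $i \notin F$ there is an orthogonal decomposition
\begin{equation}\label{eq:split}
s_vq_F = s_vq_{F \cup \{i\}} + \sum_{w} \sum_{\xi} \xi\, s_wq_F\, \xi^*,
\end{equation}
where $\xi$ runs through an orthonormal basis of $s_vX_is_w$.
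We write $\nabla_F = \prod_{i \in F}(1 - M_i)$, and $\delta_v$ for the basis elements of $\bZ V$.

\begin{theorem}\label{T:proper}
Let $X$ be a proper product system over a discrete C*-algebra, as above.
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\NO(X)$ is AF-embeddable;
\item[\textup{(ii)}] $\NO(X)$ is quasidiagonal;
\item[\textup{(iii)}] $\NO(X)$ is stably finite;
\item[\textup{(iv)}] no non-empty sum of elements $\nabla_F^t\delta_v$ with $v \notin V_F$ belongs to the subgroup of $\bZ V$ generated by the elements $\nabla_F^t\delta_v$ with $v \in V_F$;
\item[\textup{(v)}] there is a function $g$ from $V$ to a totally ordered real vector space such that $\nabla_Fg$ vanishes on $V_F$ and is strictly positive on $V \setminus V_F$, for every $F$.
\end{enumerate}
In \textup{(iv)} and \textup{(v)} the set $F$ ranges over all subsets of $[N]$, including the empty set.
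\end{theorem}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) hold in general.

[(iii) $\Rightarrow$ (iv)]:
Consider the homomorphism $\bZ V \to K_0(\NO(X))$ given by $\delta_v \mapsto [s_v]$.
By \eqref{eq:split} and induction on $|F|$, it sends $\nabla_F^t\delta_v$ to $[s_vq_F]$.
By \eqref{eq:IF} this projection is zero exactly when $v \in V_F$.
So a failure of (iv) produces a non-zero projection over $\NO(X)$ whose class is zero.

[(iv) $\Rightarrow$ (v)]:
Apply Lemma \ref{L:order} to the quotient of $\bZ V$ by the subgroup in (iv), and to the image of the set of sums in (iv).
Let $g(v)$ be the image of $\delta_v$.

[(v) $\Rightarrow$ (i)]:
We add tails to obtain a regular presentation.
For $x \in \bZ_+^N$ write $q_x = q_{\supp x}$.
Inside $\NO(X) \otimes \cK(\ell^2(\bZ_+^N))$ put
\[
\wt{A} = \bigoplus_x Aq_x \otimes E_{x,x} .
\]
By \eqref{eq:IF} this is a discrete C*-algebra, indexed by the pairs $(v,x)$ with $v \notin V_{\supp x}$.
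Let $\wt{X}_i$ be the closed span of the spaces
\[
Aq_{x + e_i} \otimes E_{x,x + e_i} \quad (x \in \bZ_+^N), \qquad \qquad X_iq_x \otimes E_{x,x} \quad (x_i = 0).
\]
Let $\bT^N$ act by the gauge action on the first factor, and by $E_{x,y} \mapsto z^{y - x}E_{x,y}$ on the second.
Then $\wt{A}$ is fixed and $\wt{X}_i$ has degree $e_i$.

By \eqref{eq:qF}, $\wt{X}_i$ is a non-degenerate $\wt{A}$-bimodule.
The two kinds of spaces are orthogonal because $q_{x + e_i}X_i = 0$, and so $\wt{X}_i^*\wt{X}_i \subseteq \wt{A}$.
If $x_i > 0$ then $q_x = q_{x + e_i}$.
If $x_i = 0$ then $aq_x = aq_{x + e_i} + ar_iq_x$ with $ar_i \in X_iX_i^*$.
Hence $\wt{A} \subseteq \wt{X}_i\wt{X}_i^*$.

For $i \neq j$ the product $\wt{X}_i\wt{X}_j$ is the closed span of
\begin{align*}
&Aq_{x + e_i + e_j} \otimes E_{x,x + e_i + e_j}, && X_iX_jq_x \otimes E_{x,x} \quad (x_i = x_j = 0), \\
&X_jq_{x + e_i} \otimes E_{x,x + e_i} \quad (x_j = 0), && X_iq_{x + e_j} \otimes E_{x,x + e_j} \quad (x_i = 0).
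\end{align*}
This list is symmetric in $i$ and $j$.
We have therefore obtained a regular presentation of a C*-algebra $\wt{D}$, and $\wt{D}$ contains $\NO(X) \otimes E_{0,0}$.

Put $\wt{g}(v,x) = \nabla_{\supp x}\,g(v)$.
By (v) this is strictly positive on the index set of $\wt{A}$, and it vanishes on all other pairs.
Let $\wt{M}_i$ be the incidence matrices of the presentation.
If $x_i > 0$ then $\wt{M}_i\wt{g}(v,x) = \wt{g}(v,x + e_i) = \wt{g}(v,x)$.
If $x_i = 0$ and $F = \supp x$, then
\[
\wt{M}_i\wt{g}(v,x) = \nabla_{F \cup \{i\}}g(v) + M_i\nabla_Fg(v) = \nabla_Fg(v) = \wt{g}(v,x).
\]
By Theorem \ref{T:embed}, $\wt{D}$ is AF-embeddable, and hence so is $\NO(X)$.
\end{proof}

\section{C*-dynamical systems}\label{S:ds}

For an action $\alpha$ of $\bZ^N$ on an AF algebra $A$, let $H_\alpha$ be the subgroup of $K_0(A)$ generated by the elements $x - K_0(\alpha_n)(x)$.
For $N = 1$ the criterion below is Brown's \cite{Bro98}.
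The proof treats the Bratteli diagram as one more direction of a product system.

\begin{theorem}\label{T:action}
Let $\alpha$ be an action of $\bZ^N$ on an AF algebra $A$ that leaves a dense ultramatricial $*$-subalgebra invariant.
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $A \rtimes_\alpha \bZ^N$ is AF-embeddable;
\item[\textup{(ii)}] $A \rtimes_\alpha \bZ^N$ is quasidiagonal;
\item[\textup{(iii)}] $A \rtimes_\alpha \bZ^N$ is stably finite;
\item[\textup{(iv)}] $H_\alpha \cap K_0(A)_+ = \{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D = A \rtimes_\alpha \bZ^N$.
The subgroup $H_\alpha$ maps to zero in $K_0(D)$, so (iii) implies (iv).
It remains to show that (iv) implies (i).

Let $u_n$ be the canonical unitaries, with $u_nau_n^* = \alpha_n(a)$.
Put $t_0 = 1$ and $t_i = u_{e_i}$ for $i \in [N]$.
Write the invariant subalgebra as an increasing union $\bigcup_{m \geq 1} A_m$ of finite-dimensional C*-algebras with units $1_m$.
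After passing to a subsequence we have $t_i^*A_mt_i \subseteq A_{m+1}$ for all $i$ and $m$.
Inside $D \otimes \cK(\ell^2(\bN))$ put
\[
\wt{A} = \bigoplus_m A_m \otimes E_{m,m}, \qquad
\wt{X}_i = \overline{\operatorname{span}} \bigcup_m 1_mt_iA_{m+1} \otimes E_{m,m+1} \quad (0 \leq i \leq N).
\]

Each $\wt{X}_i$ is a non-degenerate $\wt{A}$-bimodule with $\wt{X}_i^*\wt{X}_i \subseteq \wt{A}$.
Since $1_mt_i1_{m+1} = 1_mt_i$, we also have $\wt{A} \subseteq \wt{X}_i\wt{X}_i^*$.
The product $\wt{X}_i\wt{X}_j$ is spanned by the spaces $1_mt_it_jA_{m+2} \otimes E_{m,m+2}$, so it is symmetric in $i$ and $j$.
Let $(z_0, \dots, z_N) \in \bT^{N+1}$ act trivially on $A$, by $t_i \mapsto z_iz_0^{-1}t_i$, and by $E_{m,m+1} \mapsto z_0E_{m,m+1}$.
We obtain a regular presentation, of rank $N+1$, of a C*-algebra $\wt{D}$.

By (iv) and Lemma \ref{L:order} there is an $\alpha$-invariant homomorphism $\kappa$ from $K_0(A)$ to a totally ordered real vector space that is strictly positive on $K_0(A)_+ \setminus \{0\}$.
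For a summand $v$ of $A_m$ put $g(v) = \kappa([s_v])$.
The projection $t_i^*s_vt_i$ has rank $\wt{M}_i(v,w)$ in the summand $w$ of $A_{m+1}$.
Hence $\wt{M}_ig = g$, and $\wt{D}$ is AF-embeddable by Theorem \ref{T:embed}.

Finally we embed $D$ in $\wt{D}$.
For $n \in \bZ_+^N$ and all large $l$, a suitable product of the $\wt{X}_i$ contains $1_mu_nA_l \otimes E_{m,l}$.
Multiplying one such space by the adjoint of another shows that
\[
1_m\,au_{n - n'}\,1_{m'} \otimes E_{m,m'} \in \wt{D}
\]
for all $a \in \bigcup_l A_l$ and $n, n' \in \bZ_+^N$.
Thus $\wt{D}$ contains $1_mD1_{m'} \otimes E_{m,m'}$.
With $1_0 = 0$, the multiplier $S = \sum_m (1_m - 1_{m-1}) \otimes E_{m,1}$ satisfies $S^*S = 1 \otimes E_{1,1}$.
The map $d \mapsto S(d \otimes E_{1,1})S^*$ is the required embedding.
\end{proof}

\section{Higher rank graphs}\label{S:hrg}

Let $(\La,d)$ be a countable $N$-graph \cite{KP00}.
Write $\La^{\min}(\mu,\sigma)$ for the set of pairs $(\alpha,\beta)$ such that $\mu\alpha = \sigma\beta$ has degree $d(\mu) \vee d(\sigma)$.
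The graph is \emph{finitely aligned} if all these sets are finite \cite{RSY04}.
For a normalized $\bT$-valued $2$-cocycle $c$, let $\ca(\La,c)$ be the twisted Cuntz--Krieger algebra of \cite{SWW14}.
The trivial cocycle gives $\ca(\La)$.

The algebra $\ca(\La,c)$ is generated by non-zero partial isometries $s_\la$ with $s_\la s_\mu = c(\la,\mu)s_{\la\mu}$ for composable paths.
Each $s_\mu^*s_\sigma$ is a linear combination of the elements $s_\alpha s_\beta^*$ with $(\alpha,\beta) \in \La^{\min}(\mu,\sigma)$.
There is a gauge action $\gamma$ for which $s_\la$ has degree $d(\la)$.

In $\ca(\La,c) \otimes \cK(\ell^2(\bZ^N))$ consider the \emph{monomials}
\[
[\la,\mu,l] = s_\la s_\mu^* \otimes E_{l - d(\la),\, l - d(\mu)} \qquad (s(\la) = s(\mu), \ l \in \bZ^N).
\]
We call $\la$ and $\mu$ the left and right paths, and $l$ the level.
Let $\cA$ be the linear span of the monomials.
The next lemma is a version of the analysis of the core and of the skew product in \cite{RSY04, Sim06}.

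\begin{lemma}\label{L:core}
If $\La$ is finitely aligned, then $\cA$ is an ultramatricial $*$-algebra.
\end{lemma}

\begin{proof}
The product $[\la,\mu,l][\sigma,\tau,l']$ is zero unless $l - d(\mu) = l' - d(\sigma)$.
In that case it is a linear combination of the finitely many monomials
\begin{equation}\label{eq:product}
[\la\alpha, \tau\beta, l \vee l'], \qquad (\alpha,\beta) \in \La^{\min}(\mu,\sigma),
\end{equation}
and $d(\beta) = l \vee l' - l'$.
So $\cA$ is a $*$-algebra of countable dimension.
It suffices to show that a finite self-adjoint set of monomials generates a finite-dimensional algebra.

The level of a word in these generators is the join of the levels of its letters, so only finitely many levels occur.
We show, by induction on this finite ordered set, that the words of level $l$ are spanned by finitely many monomials of level $l$.

Take such a word, and consider its shortest terminal segment of level $l$.
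This segment is either a generator, or a generator times a word of smaller level.
By induction and \eqref{eq:product}, it is a combination of monomials from a finite set that does not depend on the word.
The remaining letters have level at most $l$.
By \eqref{eq:product}, multiplying by them on the left does not change right paths.
Hence the words of level $l$ lie in the span of the level $l$ monomials whose right paths belong to a fixed finite set.

Let $\mathcal{S}$ be this finite set of paths, and let $\mathcal{W}$ be the span of the words of level $l$.
Since $\mathcal{W}$ is self-adjoint, it also lies in the span of the level $l$ monomials with left paths in $\mathcal{S}$.
The monomials of level $l$ multiply as matrix units.
So left and right multiplication by the projection $\sum_{\mu \in \mathcal{S}} [\mu,\mu,l]$ fix $\mathcal{W}$.
Therefore $\mathcal{W}$ is contained in the span of the monomials $[\la,\mu,l]$ with $\la, \mu \in \mathcal{S}$.
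\end{proof}

\begin{theorem}\label{T:graph}
Let $\La$ be a finitely aligned $N$-graph and let $c$ be a $\bT$-valued $2$-cocycle on $\La$.
Then $\ca(\La,c)$ is AF-embeddable if and only if it is quasidiagonal, if and only if it is stably finite.
\end{theorem}

\begin{proof}
The closure $A$ of $\cA$ is the closed span of the elements $b \otimes E_{x,y}$ with $b$ of degree $y - x$.
This is the usual picture of $\ca(\La,c) \rtimes_\gamma \bT^N$, and in it the dual action $\alpha$ translates levels.
In particular $\alpha$ leaves $\cA$ invariant.
Takai duality \cite{Tak75} gives $A \rtimes_\alpha \bZ^N \cong \ca(\La,c) \otimes \cK$.
So if $\ca(\La,c)$ is stably finite, then it is AF-embeddable by Lemma \ref{L:core} and Theorem \ref{T:action}.
The other implications hold in general.
\end{proof}

\begin{corollary}\label{C:rowfinite}
Let $\La$ be a row-finite $N$-graph and let $c$ be a $\bT$-valued $2$-cocycle.
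Then the properties in Theorem \ref{T:graph} are equivalent to condition \textup{(iv)} of Theorem \ref{T:proper} for the coordinate matrices of $\La$.
In particular they depend neither on $c$ nor on the factorization rules.
If $\La$ has no sources, then they are equivalent to \eqref{eq:M}.
\end{corollary}

\begin{proof}
The spaces $X_n = \overline{\operatorname{span}}\{ s_\la \mid d(\la) = n \}$ form a proper product system over $c_0(\La^0)$, and its incidence matrices are the coordinate matrices.
Its inclusion in $\ca(\La,c)$ is Nica-covariant, is injective on $c_0(\La^0)$, and admits a gauge action.
For $v \in V_F$ the finite set $\bigcup_{i \in F} v\La^{e_i}$ is exhaustive, by the proof of \cite[Theorem 7.6]{DK21}.
The Cuntz--Krieger relation for this set says that $s_vq_F = 0$.
Hence $\ca(\La,c) \cong \NO(X)$ by \cite[Theorem 4.2]{DK21}, and Theorem \ref{T:proper} applies.

If there are no sources, then $V_F = \La^0$ for every $F \neq \emptyset$.
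The subgroup in (iv) is then $\sum_i \operatorname{im}(1 - M_i^t)$, and the sums in (iv) are the non-zero elements of $\bZ_+\La^0$.
\end{proof}

\begin{example}\label{E:main}
Consider the commuting matrices
\[
B_1 = \begin{pmatrix} 2 & 2 & 1 \\ 0 & 4 & 1 \\ 0 & 0 & 4 \end{pmatrix}, \qquad
B_2 = \begin{pmatrix} 3 & 1 & 1 \\ 0 & 4 & 1 \\ 0 & 0 & 4 \end{pmatrix},
\]
with rows and columns labelled $u, v, w$.
Take vertices $u_n, v_n, w_n$ for $n \geq 0$.
Put $M_i(x_n,y_{n+1}) = B_i(x,y)$, and let all other entries be zero.
Since $M_1$ and $M_2$ commute, they are the coordinate matrices of a row-finite $2$-graph $\La$ with no sources \cite{KP00}.

Order $\bR \oplus \bR\varepsilon$ lexicographically, so that $\varepsilon$ is a positive infinitesimal.
The function
\[
g(u_n) = g(v_n) = 4^{-n}(1 - n\varepsilon), \qquad g(w_n) = 4^{1-n}\varepsilon
\]
is strictly positive and is fixed by $M_1$ and $M_2$.
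So $\ca(\La,c)$ is AF-embeddable for every cocycle and every choice of factorization rules.

On the other hand, a real-valued graph trace $h$ must satisfy
\[
4^nh(v_n) = h(v_0) - n\,h(w_0)/4 \quad \text{for all } n .
\]
This forces $h(w_0) = 0$, so $\La$ has no faithful graph trace.
Moreover the vertices $v_n$ and $w_n$ form a saturated hereditary set.
In the quotient graph we have
\[
\delta_{u_1} = (1 - M_1^t)\delta_{u_0} - (1 - M_2^t)\delta_{u_0},
\]
so \eqref{eq:M} fails there.
Hence $\ca(\La)$ has a quotient that is not stably finite.
\end{example}

\section{Future directions}\label{S:que}

\begin{question}
Is $A \rtimes_\alpha \bZ^N$ AF-embeddable whenever it is stably finite, for an arbitrary action on an AF algebra?
We use the invariant subalgebra in Theorem \ref{T:action} to keep all Chern integrals inside finite-dimensional algebras, where the $\bG$-valued trace is defined.
We do not know whether the condition on $H_\alpha$ remains sufficient without it.
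\end{question}

\begin{question}
The cube enters our construction as a fundamental domain, and its faces match the subsets $F$ that index the covariance relations.
For a right-angled Artin monoid the corresponding cubes are indexed by the cliques of the defining graph.
Does a similar filling argument give matrix approximations for stably finite boundary quotients of product systems over these monoids?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ber74} I.D. Berg,
\textit{On approximation of normal operators by weighted shifts},
Michigan Math.\ J.\ \textbf{21} (1974), 377--383.

\bibitem{Bla88} B. Blackadar,
\textit{Comparison theory for simple C*-algebras},
in: Operator algebras and applications, Vol.\ 1, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{135}, 1988, 21--54.

\bibitem{BK97} B. Blackadar and E. Kirchberg,
\textit{Generalized inductive limits of finite-dimensional C*-algebras},
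Math.\ Ann.\ \textbf{307} (1997), 343--380.

\bibitem{Bro98} N.P. Brown,
\textit{AF embeddability of crossed products of AF algebras by the integers},
J.\ Funct.\ Anal.\ \textbf{160} (1998), 150--175.

\bibitem{CHS16} L.O. Clark, A. an Huef and A. Sims,
\textit{AF-embeddability of $2$-graph algebras and quasidiagonality of $k$-graph algebras},
J.\ Funct.\ Anal.\ \textbf{271} (2016), 958--991.

\bibitem{CGM90} A. Connes, M. Gromov and H. Moscovici,
\textit{Conjecture de Novikov et fibr\'es presque plats},
C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ \textbf{310} (1990), 273--277.

\bibitem{DE02} M. Dadarlat and S. Eilers,
\textit{On the classification of nuclear C*-algebras},
Proc.\ London Math.\ Soc.\ \textbf{85} (2002), 168--210.

\bibitem{DFK17} K.R. Davidson, A.H. Fuller and E.T.A. Kakariadis,
\textit{Semicrossed products of operator algebras by semigroups},
Mem.\ Amer.\ Math.\ Soc.\ \textbf{247} (2017), no.\ 1168.

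\bibitem{DK21} A. Dor-On and E.T.A. Kakariadis,
\textit{Operator algebras for higher rank analysis and their application to factorial languages},
J.\ Anal.\ Math.\ \textbf{143} (2021), 555--613.

\bibitem{EHS80} E.G. Effros, D.E. Handelman and C.-L. Shen,
\textit{Dimension groups and their affine representations},
Amer.\ J.\ Math.\ \textbf{102} (1980), 385--407.

\bibitem{Ell76} G.A. Elliott,
\textit{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras},
J.\ Algebra \textbf{38} (1976), 29--44.

\bibitem{Far08} C. Farthing,
\textit{Removing sources from higher-rank graphs},
J.\ Operator Theory \textbf{60} (2008), 165--198.

\bibitem{HNS23} A. an Huef, A.C.S. Ng and A. Sims,
\textit{Stably finite extensions of rank-two graph C*-algebras},
J.\ Operator Theory \textbf{90} (2023).

\bibitem{KP00} A. Kumjian and D. Pask,
\textit{Higher rank graph C*-algebras},
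New York J.\ Math.\ \textbf{6} (2000), 1--20.

\bibitem{Lin08} H. Lin,
\textit{AF-embeddings of the crossed products of AH-algebras by finitely generated abelian groups},
Int.\ Math.\ Res.\ Pap.\ (2008).

\bibitem{MS02} P.S. Muhly and B. Solel,
\textit{Quantum Markov processes (correspondences and dilations)},
Internat.\ J.\ Math.\ \textbf{13} (2002), 863--906.

\bibitem{PSS19} D. Pask, A. Sierakowski and A. Sims,
\textit{Unbounded quasitraces, stable finiteness and pure infiniteness},
Houston J.\ Math.\ \textbf{45} (2019); arXiv:1705.01268.

\bibitem{PSS21} D. Pask, A. Sierakowski and A. Sims,
\textit{Structure theory and stable rank for C*-algebras of finite higher-rank graphs},
Proc.\ Edinb.\ Math.\ Soc.\ \textbf{64} (2021), 822--847.

\bibitem{Pim83} M.V. Pimsner,
\textit{Embedding some transformation group C*-algebras into AF-algebras},
Ergodic Theory Dynam.\ Systems \textbf{3} (1983), 613--626.

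\bibitem{PV80} M. Pimsner and D. Voiculescu,
\textit{Imbedding the irrational rotation C*-algebra into an AF-algebra},
J.\ Operator Theory \textbf{4} (1980), 201--210.

\bibitem{RSY04} I. Raeburn, A. Sims and T. Yeend,
\textit{The C*-algebras of finitely aligned higher-rank graphs},
J.\ Funct.\ Anal.\ \textbf{213} (2004), 206--240.

\bibitem{Sch15a} C. Schafhauser,
\textit{AF-embeddings of graph algebras},
J.\ Operator Theory \textbf{74} (2015), 177--182.

\bibitem{Sch15b} C. Schafhauser,
\textit{Cuntz--Pimsner algebras, crossed products, and K-theory},
J.\ Funct.\ Anal.\ \textbf{269} (2015), 2927--2946.

\bibitem{Sch20} C. Schafhauser,
\textit{Subalgebras of simple AF-algebras},
Ann.\ of Math.\ \textbf{192} (2020), 309--352.

\bibitem{Sim06} A. Sims,
\textit{Gauge-invariant ideals in the C*-algebras of finitely aligned higher-rank graphs},
Canad.\ J.\ Math.\ \textbf{58} (2006), 1268--1290.

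\bibitem{SWW14} A. Sims, B. Whitehead and M.F. Whittaker,
\textit{Twisted C*-algebras associated to finitely aligned higher-rank graphs},
Doc.\ Math.\ \textbf{19} (2014), 831--866.

\bibitem{Spi88} J.S. Spielberg,
\textit{Embedding C*-algebra extensions into AF algebras},
J.\ Funct.\ Anal.\ \textbf{81} (1988), 325--344.

\bibitem{Tak75} H. Takai,
\textit{On a duality for crossed products of C*-algebras},
J.\ Funct.\ Anal.\ \textbf{19} (1975), 25--39.

\bibitem{TWW17} A. Tikuisis, S. White and W. Winter,
\textit{Quasidiagonality of nuclear C*-algebras},
Ann.\ of Math.\ \textbf{185} (2017), 229--284.

\bibitem{Voi86} D. Voiculescu,
\textit{Almost inductive limit automorphisms and embeddings into AF-algebras},
Ergodic Theory Dynam.\ Systems \textbf{6} (1986), 475--484.

\end{thebibliography}

\end{document}
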